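# Cavity atom optics beyond saturation: the runaway 'free atom laser'

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collective atomic recoil laser in free space always saturates. We show that a harmonic trap can remove the saturation, and we find the exact threshold for quadratic growth of the intensity. With $\chi$ the collective coupling, $\omega_r$ the recoil frequency, $\nu$ the trap frequency and $\delta<0$ the probe–pump detuning, the threshold is $4\omega_r\chi^2=|\delta|\nu^2$. Above it, the number of photons per atom can grow as $|\delta|\nu^2t^2/4\omega_r$, a rate that is optimal and independent of the pump strength. Below it, the growth is slower than $t^2$ for every initial state with finite moments. The results are proved for the quantized $N$-atom Hamiltonian, with all trap levels included and without linearization.

## I. INTRODUCTION

Atoms that scatter light from a pump into a ring cavity are bunched by the interference of the two fields, and bunched atoms scatter more strongly. This feedback drives the collective atomic recoil laser (CARL) [1], the atomic counterpart of the free-electron laser. Its theory has been extended to ultracold atoms, both for small signals [2] and in the nonlinear regime [3]. In free space the amplification ends because recoil carries the atoms out of resonance. Steady operation has been achieved by adding friction [4].

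Heurich, Moore and Meystre [5] pointed out that a trap changes the CARL once the recoiling atoms have had time to explore it. They described this regime of "cavity atom optics" by keeping one excited trap level and linearizing about an undepleted condensate, and found two types of exponential instability. Prataviera [6] obtained the quantum statistics of the same linear model. Zhang, Yang and Xia [7] simulated a damped semiclassical CARL in a harmonic trap, and found gain resonances at multiples of the trap frequency, followed by a saturated output.

The trap matters most at long times, but this is where linearization fails. The question is then whether the full quantum model of Ref. [5] ultimately behaves differently with and without a trap.

There is reason to expect so. In a tapered free-electron laser, electrons held in the ponderomotive wells keep radiating while an externally programmed force acts on them [8]. A cavity can likewise transport atoms along a tilted lattice [9]. In a different setting, Smilansky's model has a critical coupling above which a wave packet escapes along a narrowing channel [10]. We borrow the pictures of phase locking and channel escape from these works.

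This paper shows that a static harmonic trap acts as a taper, and produces an instability whose threshold is different from those of the linear theory. We first present the model and state the results. We then derive the long-time intensity below and above threshold.

## II. MODEL

We use the Hamiltonian of Ref. [5], which describes $N$ noninteracting bosons, an undepleted classical pump and a lossless quantized probe mode $a$. The trap is harmonic, with the recoil wavevector $\mathbf K$ along a principal axis of frequency $\nu$. The transverse motion separates and is taken to be in its ground state. We set $x=-\mathbf K\cdot\mathbf r$ and $\hbar=1$, and measure frequencies in units of $2\omega_r=K^2/m$. Then

$$
H=\sum_{j=1}^N(h_j+U_j)-un,\qquad h_j=\tfrac12(p_j^2+\nu^2x_j^2),\qquad U_j=g\,(a^\dagger e^{ix_j}+a\,e^{-ix_j}),
\tag{1}
$$

where $n=a^\dagger a$, $u=-\delta$ and $\chi=g\sqrt N>0$. Initial states are bosonic and have finite moments of all orders in $x_j$, $p_j$ and $n$. Mixed states are included by purification. Constants $C$ may depend on $N$, the parameters and the initial state.

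We give weight one to $x_j,p_j,a,a^\dagger$ and weight zero to $e^{\pm ix_j}$. Let $L=1+n+\sum_jh_j$, with $\nu$ replaced by 1 in this definition if there is no trap. The usual oscillator estimates give

$$
|\langle W\rangle|\le C\langle L^{d/2}\rangle
\tag{2}
$$

for any product $W$ of weight $d$. In particular, $\|H\Psi\|\le C\|L\Psi\|$ and $\pm i[H,L^k]\le C_kL^k$ for all $k$. Under these conditions the commutator theorem [11] states that $H$ is essentially self-adjoint and that all moments of $L$ remain bounded on finite time intervals. This justifies the use of Heisenberg equations below.

In terms of the optical force $F_j=-ig(a^\dagger e^{ix_j}-a\,e^{-ix_j})$, these equations are

$$
\dot x_j=p_j,\qquad \dot p_j=F_j-\nu^2x_j,\qquad \dot n=\sum_jF_j .
\tag{3}
$$

The optical lattice moves with velocity close to $u$. The energy of an atom in the moving frame, $E_j=h_j+U_j-up_j$, obeys

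$$
\dot E_j=u\nu^2x_j-2g^2\sum_l\sin(x_j-x_l).
\tag{4}
$$

### A. Free-propagation regime

For $\nu=0$, Eq. (3) gives $\langle\sum_jp_j\rangle=\langle n\rangle+c$ with constant $c$. Since $|\langle U_j\rangle|\le2g\langle n\rangle^{1/2}$, energy conservation yields

$$
\frac{(\langle n\rangle+c)^2}{2N}-u\langle n\rangle-2gN\langle n\rangle^{1/2}\le\langle H\rangle .
\tag{5}
$$

The intensity is therefore bounded for all times. This is the familiar saturation of the CARL [3].

### B. Cavity regime

In a trap, momentum is no longer conserved. For $u<0$ the intensity is still bounded, because Eq. (5) holds without its first term. For $u=0$, the argument of Sec. III A gives $\langle n\rangle=o(t^2)$. From now on we take $\nu>0$ and $u>0$.

A simple picture suggests what can happen. Suppose that the atoms ride in the lattice wells, so that $x_j\approx ut$. Each emitted photon releases the energy $u$, which lifts the atoms in the trap. Hence $un\approx N\nu^2u^2t^2/2$, or $n\approx vt^2$. The largest force that the lattice can exert is then $2g\sqrt n=\sqrt\Lambda\,\nu^2ut$, where

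$$
v=\frac{Nu\nu^2}{2},\qquad \Lambda=\frac{2Ng^2}{u\nu^2}.
\tag{6}
$$

This force exceeds the trap force $\nu^2ut$ precisely when $\Lambda>1$. In physical units,

$$
v=\frac{N|\delta|\nu^2}{4\omega_r},\qquad \Lambda=\frac{4\omega_r\chi^2}{|\delta|\nu^2}.
\tag{7}
$$

The picture ignores tunneling, quantum noise and other ways of gaining energy. We shall prove that it nevertheless gives the exact threshold and rate.

### C. Nonlinear response

Let $\mathcal R$ be the set of vectors $\Psi$, not necessarily symmetric in the atoms, such that for every $\epsilon>0$

$$
\big\|\mathbf 1(|n/t^2-v|>\epsilon)\,e^{-iHt}\Psi\big\|\to0\qquad(t\to\infty).
\tag{8}
$$

This is a closed subspace, invariant under the evolution. We call the weight $\mathcal P$ of the initial state in $\mathcal R$ its *runaway probability*.

If $\Psi'$ is the projection of $\Psi$ on $\mathcal R$, then $\|\Psi'\|^2=\langle\Psi'(t)|\Psi(t)\rangle$. Equation (8) and the Schwarz inequality show that the probability of finding $|n/t^2-v|\le\epsilon$ is asymptotically at least $\mathcal P$. In particular, $\liminf\langle n\rangle/t^2\ge\mathcal Pv$.

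Our results hold for every $N\ge1$ and every ratio $\omega_r/\nu$.

**1. Upper bound.** For any coupling and any initial state,

$$
\limsup_{t\to\infty}\langle n\rangle/t^2\le v .
\tag{9}
$$

**2. Below threshold.** If $\Lambda<1$, then $\langle n\rangle/t^2\to0$ for every initial state.

**3. Above threshold.** If $\Lambda>1$, the following statements hold for a probe initially in a coherent state $|\alpha\rangle$.

(a) Let $\alpha=-r$, and let the atoms be condensed in the orbital proportional to $\sum_lc_l\exp[-\sqrt{2gr}\,(x-2\pi l)^2/2]$, with finitely many fixed coefficients $c_l$. This is a condensate loaded into the wells of the seeded lattice. Then $\mathcal P\to1$ as $r\to\infty$, so the constant in Eq. (9) is optimal.

(b) If the atoms are condensed in the trap ground state, as in Ref. [5], then $\mathcal P>0$ for all $\alpha$ except possibly a set of isolated points.

(c) If the atoms are in a thermal state of the trap at any nonzero temperature, then $\mathcal P>0$ for every $\alpha$, including the vacuum.

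The threshold $\Lambda=1$ differs from that of the linear theory. For a tight trap, the characteristic equation of Ref. [5] becomes $(\omega^2-\delta^2)(\omega^2-\nu^2)=4\delta\omega_r\chi^2$ in physical units. For $\delta<0$ it is unstable when $\Lambda>(\delta^2-\nu^2)^2/4\delta^2\nu^2$. That model thus predicts gain near $|\delta|=\nu$ where runaway is impossible, and stability at large $|\delta|$ where runaway states exist.

## III. MEAN INTENSITIES

In this section we derive the three results in turn. The first two rest on moment estimates, and the third on a construction of vectors in $\mathcal R$.

### A. Upper bound

The operator $L'=H+(u+1)n+1=L+\sum_jU_j$ differs from $L$ by terms of weight one. By Eq. (3), its time derivative also has weight one. Equation (2) therefore bounds both $|\langle L'^k\rangle-\langle L^k\rangle|$ and $|d\langle L'^k\rangle/dt|$ by $C\langle L^k\rangle^{1-1/2k}$. Integrating and taking the supremum over time gives

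$$
\langle L^k\rangle\le C_kT^{2k}\qquad(0\le t\le T,\ \ T\ge1).
\tag{10}
$$

A product of weight $d$ is consequently $O(T^d)$. Since $\|H\Psi(t)\|$ is constant, we also have

$$
\Big\|\Big(\sum_jh_j-un\Big)\Psi(t)\Big\|=\Big\|\Big(H-\sum_jU_j\Big)\Psi(t)\Big\|=O(T).
\tag{11}
$$

Equations (3) and (11) now give

$$
\langle n\rangle_T=\nu^2\int_0^T\Big\langle\sum_jx_j\Big\rangle dt+O(T),\qquad
\nu^2\Big\langle\sum_jx_j\Big\rangle^2\le2Nu\langle n\rangle+O(T).
$$

The quantity $v'=\limsup\langle n\rangle/t^2$, which is finite by Eq. (10), thus satisfies $v'\le\frac12\nu\sqrt{2Nuv'}$. This is Eq. (9).

### B. Below threshold

The idea is that a fast atom averages the optical force to zero, while a slow atom stays slow only if the lattice can hold it against the trap. For $\Lambda<1$ the lattice cannot hold the most energetic atoms. We select these atoms by taking high moments.

We drop the index of atom 1 and put $\bar x=x/T$, $\bar p=p/T$, $\bar F=F/T$, $\bar U=U/T$ and $\bar E=E/T^2$. Consider products of the weight-one operators divided by $T$, of the exponentials $e^{\pm ix_j}$, and of smooth functions of $\bar p$ that are bounded with all derivatives, uniformly in $T$. By Eq. (10), their expectation values are bounded for $t\le T$.

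We write $\simeq$ for equality up to $1/T$ times a sum of such products, or up to $O(1/T)$ for numbers. All factors commute in this sense, since $e^{-ix}\psi(\bar p)e^{ix}=\psi(\bar p+1/T)$ and $[\bar x,\psi(\bar p)]=i\psi'(\bar p)/T^2$. We have $\bar E\simeq(\bar p^2+\nu^2\bar x^2)/2$, and the equations of motion give

$$
T\frac{d\bar E}{dt}\simeq u\nu^2\bar x,\qquad
\frac1T\frac{d\bar U}{dt}\simeq-\bar p\bar F,\qquad
\frac{d\psi(\bar p)}{dt}\simeq\psi'(\bar p)(\bar F-\nu^2\bar x).
\tag{12}
$$

Fix an integer $k\ge1$. Let $Y$ be the maximum of $\langle(h_1/T^2)^k\rangle$ on $[0,T]$, attained at $t_1$, and define $\{W\}=T^{-1}\int_0^{t_1}\langle W\rangle\,dt$. For each of our products, $\{\dot W\}\simeq0$. Integrating $d\bar E^k/dt$, and then choosing $W=\bar E^{k-1}\bar p$, we find

$$
Y\simeq ku\nu^2\{\bar E^{k-1}\bar x\}\simeq ku\{\bar E^{k-1}\bar F\}.
\tag{13}
$$

Let $\vartheta(\bar p)$ be a smooth function with values in $[0,1]$, equal to 1 near zero and vanishing for $|\bar p|\ge\epsilon$. The choice $W=T^{-1}\bar U\bar E^{k-1}(1-\vartheta^2)/\bar p$ gives $\{(1-\vartheta^2)\bar E^{k-1}\bar F\}\simeq0$. This removes the fast atoms. Since $\|\bar p\,\vartheta^2\|\le\epsilon$, we are left with

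$$
Y=ku\,(\nu^2/2)^{k-1}\{\vartheta\,\bar x^{2k-2}\bar F\,\vartheta\}+o(1).
\tag{14}
$$

In this subsection, $o(1)$ refers to the limit $T\to\infty$ followed by $\epsilon\to0$.

For the slow atoms we choose $W=\Theta(\bar p)\,\bar x^{2k-1}$, where $\Theta'=\vartheta^2$ and $\Theta(0)=0$. The term containing $d\bar x/dt=\bar p$ is $O(\epsilon)$, because $|\Theta|\le\epsilon$. We obtain the force balance

$$
\nu^2\{\vartheta\,\bar x^{2k}\vartheta\}=\{\vartheta\,\bar x^{2k-1}\bar F\,\vartheta\}+o(1).
\tag{15}
$$

For any vector $\Phi$ with Fock components $\Phi_n$, the inequality $2|\Phi_n||\Phi_{n+1}|\le|\Phi_n|^2+|\Phi_{n+1}|^2$ implies

$$
|\langle\Phi|\bar x^l\bar F|\Phi\rangle|\le\langle\Phi|\,|\bar x|^lf\,|\Phi\rangle,\qquad f=2g\sqrt{n+1}/T .
\tag{16}
$$

The operators $\bar x$ and $f$ commute. The average $\{\vartheta\cdots\vartheta\}$ therefore defines a positive joint distribution for them, of total mass at most one. Let $\|\cdot\|_{2k}$ be its $L^{2k}$ norm. Equations (15) and (16) and Hölder's inequality give $\nu^2\|\bar x\|_{2k}^{2k}\le\|\bar x\|_{2k}^{2k-1}\|f\|_{2k}+o(1)$, whence

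$$
\nu^2\|\bar x\|_{2k}\le\|f\|_{2k}+o(1).
\tag{17}
$$

It remains to bound $f$. Because $n$ commutes with $\sum_jh_j$, Eqs. (10) and (11) show that $\langle(un)^k\rangle=\langle(\sum_jh_j)^k\rangle+O(T^{2k-1})$. Convexity and permutation symmetry give $\langle(\sum_jh_j)^k\rangle\le N^k\langle h_1^k\rangle$. Since $\vartheta$ commutes with $n$,

$$
\|f\|_{2k}^{2k}\le(4g^2N/u)^kY+o(1)=(2\nu^2\Lambda)^kY+o(1).
\tag{18}
$$

Inserting Eqs. (16)–(18) into Eq. (14) yields

$$
Y\le\sqrt2\,ku\nu\,\Lambda^{k-1/2}\,Y^{1-1/2k}+o(1).
$$

Finally, Eq. (11) gives $u\langle n\rangle_T/T^2\le NY^{1/k}+O(1/T)$, so that

$$
\limsup_{t\to\infty}\langle n\rangle/t^2\le4k^2\Lambda^{2k-1}v .
\tag{19}
$$

This holds for every $k$. For $\Lambda<1$ the right side tends to zero as $k\to\infty$, which proves result 2.

### C. Above threshold

We now take $\Lambda>1$. We construct an approximate solution of arbitrarily high accuracy, in the spirit of semiclassical wave-packet expansions [12], and turn it into an exact solution by Cook's method [13].

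*Phase representation.* We identify the Fock state $|n\rangle$ with the function $(-1)^ne^{-inZ}/\sqrt{2\pi}$ on a circle. Then $n=i\partial_Z$ and

$$
U_j=-g\big(\sqrt n\,e^{iy_j}+\text{H.c.}\big),\qquad y_j=x_j-Z .
$$

We also admit negative integers $n$ and set $\sqrt n=0$ for them. These extra states do not couple to the physical ones.

We work with functions $\Phi(x,Z)$ of a real variable $Z$, and fold them onto the circle by $\Pi\Phi=\sum_l\Phi(x,Z+2\pi l)$. The map $\Pi$ commutes with $x_j$, $p_j$, $n$ and $e^{\pm iZ}$. By the Schwarz inequality, for any $Z_0$,

$$
\|\Pi\Phi\|\le C\big\|[1+(Z-Z_0)^2]^{1/2}\Phi\big\| .
\tag{20}
$$

*Comoving frame.* Choose $r\ge1$ and well positions $d_j\in2\pi\mathbb Z$. Define

$$
\rho=\sqrt{r^2+vt^2},\qquad y_*=-\arcsin\frac{\nu^2ut}{2g\rho},\qquad \Omega=\ell^{-2}=\sqrt{2g\rho\cos y_*}\,.
\tag{21}
$$

These are the field amplitude, the position of a well minimum and the well frequency. Since $\sin^2y_*\le1/\Lambda$, the factor $\cos y_*$ stays bounded away from zero. This is the only place where $\Lambda>1$ is needed.

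We say that a coefficient has *order* $\gamma$ if its $l$th time derivative is $O(\rho^{\gamma-l+\epsilon})$ for all $l\ge0$ and $\epsilon>0$, uniformly in $t\ge0$ and $r\ge1$. Thus $t,\rho,y_*,\Omega,\ell$ have orders $1,1,0,\frac12,-\frac14$. A wave function has order $\gamma$ if the same bounds hold for every Schwartz seminorm in the variables

$$
\zeta=Z-ut,\qquad \xi_j=(y_j-y_*-d_j)/\ell .
$$

With real functions $B(t)$, $\sigma(t)$ and $S(t)$ that vanish at $t=0$, we write

$$
\Phi=\ell^{-N/2}\exp\Big[iu\ell\sum_j\xi_j-i(\rho^2+B+\sigma)\zeta-\tfrac i2N\nu^2t\zeta^2-iS\Big]\,\phi(\xi,\zeta,t).
\tag{22}
$$

Let $\eta_j=-i\partial/\partial\xi_j$ and $q=-i\partial/\partial\zeta$. In the coordinates $(y,Z)$ the photon number is $i\partial_Z+\sum_jp_j$, so it acts on $\phi$ as

$$
n=\rho^2+\mu,\qquad \mu=B+\sigma+Nu+N\nu^2t\zeta+\ell^{-1}\sum_j\eta_j-q .
\tag{23}
$$

The Schrödinger equation becomes $i\partial_t\phi=\mathcal H\phi$, where

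$$
\begin{aligned}
\mathcal H={}&\sum_j\Big[\frac{\eta_j^2}{2\ell^2}+\nu^2(ut+y_*+d_j+\zeta)\ell\xi_j+\frac{\nu^2\ell^2\xi_j^2}{2}-g\big(\sqrt n\,e^{i(y_*+\ell\xi_j)}+\text{H.c.}\big)\\
&\qquad-\frac{\dot y_*}{\ell}\eta_j-\frac{\dot\ell}{2\ell}(\xi_j\eta_j+\eta_j\xi_j)\Big]+\Big[\nu^2\sum_j(y_*+d_j)-\dot B-\dot\sigma\Big]\zeta .
\end{aligned}
\tag{24}
$$

Here and below, real functions of time alone are absorbed in $\dot S$. We choose

$$
\dot B=\nu^2\sum_j(y_*+d_j)-gN^2\nu^2\,\frac{t\cos y_*}{\rho}.
\tag{25}
$$

Then $B$ has order 1. The function $\sigma$ will have order $\frac12$, so $\mu$ has order 1.

*Expansion.* We replace $\sqrt n=\rho+\mu/2\rho-\mu^2/8\rho^3+\cdots$ and $e^{i\ell\xi_j}$ by Taylor polynomials of high degree. The remainders are estimated at the end. Equation (21) cancels the term $\nu^2ut\ell\xi_j$, and Eq. (25) cancels the term of order zero proportional to $\zeta$. The result is a finite sum

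$$
\mathcal H=\Omega\mathcal H_0+\sum_{k\ge1}\mathcal H_k+b_3q,\qquad
\mathcal H_0=\tfrac12\sum_j(\eta_j^2+\xi_j^2-1),\qquad b_3=\frac{gN\cos y_*}{\rho}.
\tag{26}
$$

Each $\mathcal H_k$ is a Hermitian polynomial in $\xi,\eta,\zeta,q$ with coefficients of order $\frac12-\frac k4$, and has parity $(-1)^k$ under $\xi\to-\xi$. From Eqs. (23) and (24) one reads off three further properties:

- $\mathcal H_1,\dots,\mathcal H_6$ do not contain $q$.
- $\mathcal H_1$ and $\mathcal H_2$ are independent of $\zeta$, while $\mathcal H_3,\mathcal H_4,\mathcal H_5$ are at most linear and $\mathcal H_6$ at most quadratic in $\zeta$.
- $\sigma$ first appears in $\mathcal H_4$, as $-\dot\sigma\zeta$ plus a function of time.

Let $\phi_0=G(\xi)$ be the normalized ground state of $\mathcal H_0$. At fixed $\zeta$ and $t$, Rayleigh–Schrödinger perturbation theory solves

$$
\Omega\mathcal H_0\phi_k+\sum_{l=1}^k(\mathcal H_l-\lambda_l)\phi_{k-l}=0,\qquad k=1,\dots,6 .
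\tag{27}
$$

Each $\phi_k$ is orthogonal to $G$, equals $G$ times a polynomial in $\xi$ and $\zeta$, and has coefficients of order $-k/4$. The $\lambda_k$ are real, and vanish for odd $k$ by parity.

By the properties listed above, $\lambda_2$ is independent of $\zeta$, $\lambda_4$ is at most linear and $\lambda_6$ is at most quadratic. The coefficient of $\zeta$ in $\lambda_4$ is $b-\dot\sigma$, where $b$ has order $-\frac12$ and does not involve $\sigma$. We set $\dot\sigma=b$. The slow motion is then governed by

$$
\lambda=b_1\zeta+b_2\zeta^2+b_3q,
\tag{28}
$$

with real coefficients of order $-1$.

Put $J=\sum_{k=0}^6\phi_k$. For any $w(\zeta,t)$ of order $\gamma$,

$$
(i\partial_t-\mathcal H)Jw=J(i\partial_t-\lambda)w+\text{terms of order }\gamma-\tfrac54 .
\tag{29}
$$

Indeed, the leftover terms are the derivatives $\partial_t\phi_k$ and $b_3\partial_\zeta\phi_k$ with $k\ge1$, and the products $\mathcal H_l\phi_k$ and $\lambda_l\phi_k$ with $l+k\ge7$.

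The propagator of $\lambda$ is a translation in $\zeta$ followed by multiplication with a quadratic phase. Its coefficients are iterated integrals of the $b_l$. They are therefore $O(\rho^\epsilon)$ for every $\epsilon>0$, with $\rho$ taken at the later time. Since $\rho$ is comparable to $r+t$, this has two consequences:

- The solution of $i\partial_tw=\lambda w$ with a fixed Schwartz initial value $w_0$ has order 0.
- If a source of order $\gamma<-1$ is added, integration from $t=\infty$ gives a solution of order $\gamma+1$.

We take $w_0$ smooth, with values in $[0,1]$, equal to 1 near zero and supported in $(-\pi,\pi)$.

*Higher accuracy.* By Eq. (29), the function $\phi=Jw$ has a residual $R=(i\partial_t-\mathcal H)\phi$ of order $-\frac54$. Suppose, more generally, that $R$ has order $\gamma\le-\frac54$. We split it as $R=GR_\parallel(\zeta,t)+R_\perp$, with $R_\perp$ orthogonal to $G$, and replace $\phi$ by

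$$
\phi+(\Omega\mathcal H_0)^{-1}R_\perp+Jw',\qquad (i\partial_t-\lambda)w'=-R_\parallel .
\tag{30}
$$

The inverse of $\mathcal H_0$ is continuous on Schwartz functions orthogonal to $G$. The two corrections thus have orders $\gamma-\frac12$ and $\gamma+1$. Since $\mathcal H-\Omega\mathcal H_0$ has order $\frac14$ and $J-G$ has order $-\frac14$, Eq. (29) shows that the new residual has order $\gamma-\frac14$. After finitely many steps the residual has any prescribed negative order, while

$$
\phi=Gw+\text{terms of order }-\tfrac14 .
\tag{31}
$$

*Exact solution.* For every integer $n$, the Taylor polynomial of degree $I$ differs from $\sqrt n$ by at most $C\rho^{-2I-1}|n-\rho^2|^{I+1}$. We apply this bound on the circle, where $n$ is diagonal, and then use Eqs. (20) and (23). The resulting error is $O(\rho^{-I+\epsilon})$. Truncating $e^{i\ell\xi_j}$ at degree $I$ costs $O(\rho^{1-I/4+\epsilon})$.

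Hence, for any chosen $M\ge1$, we can arrange that $\|(i\partial_t-H)\Pi\Phi\|\le C\rho^{-M-1}$ with the exact Hamiltonian. This bound is integrable in time. The limit $\Psi_r=\lim_{t\to\infty}e^{iHt}\Pi\Phi(t)$ therefore exists, and

$$
\|e^{-iHt}\Psi_r-\Pi\Phi(t)\|\le C\rho^{-M}
\tag{32}
$$

uniformly in $r\ge1$ and $t\ge0$.

By Eq. (23), $\|(n-\rho^2)\Pi\Phi\|=O(\rho^{1+\epsilon})$, so $\Psi_r$ satisfies Eq. (8). Its component with $n<0$ has a conserved norm that tends to zero, and so vanishes. Thus $\Psi_r\in\mathcal R$.

### D. Initial conditions

*Lattice-loaded condensate.* The atomic state in 3(a) is a finite combination, with bounded coefficients, of the Gaussians $G_d(x)=\ell^{-N/2}G((x-d)/\ell)$, where $\ell=(2gr)^{-1/4}$. It is enough to show that the distance of $G_d\otimes|-r\rangle$ from $\mathcal R$ tends to zero.

The probe state is $(2\pi)^{-1/2}\sum_n\beta_ne^{-inZ}$, where $\beta_n^2$ is the Poisson distribution of mean $r^2$. It is concentrated at $|Z|=O(1/r)$, which is small compared with $\ell$. Hence, in norm,

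$$
G_d\otimes|-r\rangle=(2\pi)^{-1/2}\,\Pi\sum_{|n-r^2|\le r^{3/2}}\beta_ne^{-inZ}G_d(y)\,w_0(Z)+o(1).
\tag{33}
$$

For each $n$ in this sum, we carry out the construction of Sec. III C with $r$ replaced by $\sqrt n$. Equations (22) and (31) give

$$
\Phi(0)=e^{-inZ}\,[G_d(y)w_0(Z)+e_n(y,Z)] .
$$

The function $(1+Z^2)^{1/2}e_n$ and its first two $Z$ derivatives at fixed $y$ tend to zero in norm, uniformly in $n$. Two integrations by parts in $Z$ and Eq. (20) then give

$$
\Big\|\Pi\sum_n\beta_ne^{-inZ}e_n\Big\|^2\le o(1)\sum_{n,n'}\frac{\beta_n\beta_{n'}}{1+(n-n')^2}=o(1).
$$

Replacing each $\Pi\Phi(0)$ by $\Psi_{\sqrt n}$ costs a further $O(r^{3/4-M})$. The state (33) is therefore within $o(1)$ of the vector $(2\pi)^{-1/2}\sum_n\beta_n\Psi_{\sqrt n}\in\mathcal R$. This proves 3(a).

*Trap ground state.* Let $\varphi_0$ be the ground-state orbital. We take $d_j=0$, $M>N/8$ and $r^2$ an integer. By Eqs. (22), (31) and (32), the overlap of $\Psi_r$ with $\varphi_0^{\otimes N}\otimes|n=r^2\rangle$ has modulus

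$$
\frac{\ell^{N/2}}{\sqrt{2\pi}}\Big[\int G\,d^N\xi\int\varphi_0(\zeta)^Nw_0(\zeta)\,d\zeta+o(1)\Big]+O(r^{-M}).
\tag{34}
$$

Both integrals are positive and $\ell^{N/2}\propto r^{-N/8}$, so the overlap is nonzero for large $r$. Fix such an $r$. The overlap of $\Psi_r$ with $\varphi_0^{\otimes N}\otimes e^{\alpha a^\dagger}|0\rangle$ is an entire function of $\alpha$ with a nonzero Taylor coefficient. Its zeros are isolated, which proves 3(b).

*Thermal state.* Symmetrization commutes with $H$ and $n$, so Eq. (34) shows that $\mathcal R$ contains a nonzero bosonic vector $\Psi$. A thermal state populates every bosonic trap eigenstate. If it had $\mathcal P=0$ for some $\alpha$, then $\Psi(t)$ would have no component along $|\alpha\rangle$ at any time.

We expand $\Psi(t)$ in the number states of $a-\alpha$, with atomic components $\Psi^{(k)}(t)$. In this basis $H$ is tridiagonal, and its raising part is

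$$
(a-\alpha)^\dagger V,\qquad V=g\sum_je^{ix_j}-u\alpha .
$$

If $\Psi^{(0)},\dots,\Psi^{(k)}$ vanish for all times, the Schrödinger equation for $\Psi^{(k)}$ gives $V^*\Psi^{(k+1)}=0$. The function $V$ is nonzero almost everywhere, so $\Psi^{(k+1)}=0$. By induction $\Psi=0$, a contradiction. This proves 3(c).

## IV. SUMMARY AND CONCLUSION

The linear theory of Ref. [5] showed that a trap modifies the small-signal gain of the CARL. We have shown that, for the same Hamiltonian, it also changes the long-time behavior. Without a trap the intensity is always bounded. In a harmonic trap with $\delta<0$, quadratic growth occurs for $4\omega_r\chi^2>|\delta|\nu^2$ and is impossible for $4\omega_r\chi^2<|\delta|\nu^2$. At the recoil resonance $\delta=-\omega_r$, for example, the threshold is $\chi=\nu/2$, and a runaway state contains asymptotically $(\nu t/2)^2$ photons per atom.

Several questions remain open. We have not treated $\Lambda=1$, and below threshold we have not excluded unbounded growth slower than $t^2$. The probabilities in 3(b) and 3(c) are proved to be positive but may be very small, and the seed strength required in 3(a) may depend on $N$.

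The model also omits cavity loss, collisions, pump depletion and anharmonicity of the trap. In an experiment these effects would limit the duration of the runaway, and it would be useful to determine how far beyond free-space saturation they allow the amplification to go.
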